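\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Analytic superpositions after Hilbert and Abel}
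\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilbert's 13th problem can be posed for algebraic functions, where it leads to resolvent degree, or for arbitrary analytic or smooth functions. We compare the two problems, for formulas of any length. Suppose an algebraic function is a superposition of analytic functions of $d$ variables. We prove that these functions can be replaced by algebraic ones, unless their arguments satisfy an abelian relation. If no two of the foliations defined by the arguments share a first integral, then even in the presence of abelian relations the functions can be replaced by ones defined by quadratures and inversion. This hypothesis is automatic for $d=1$. Thus if the general polynomial of degree $n$ can be solved by any smooth or analytic functions of one variable, it can be solved by one-variable functions obtained by inverting iterated integrals of algebraic forms.
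\end{abstract}

\section{Introduction}
Our aim is to determine which transcendental functions could help in solving an algebraic equation with functions of few variables. A \emph{formula of width $d$} in the variables $x=(x_1,\ldots,x_m)$ is a sequence of assignments
\begin{equation}\label{e:formula}
t_i=T_i(x,z_1,\ldots,z_{i-1}),\qquad z_i=\psi_i(t_i)\qquad(1\le i\le s),
\end{equation}
where $T_i$ is a tuple of at most $d$ rational functions. It \emph{represents} an algebraic function $\Phi$ if some rational function $R(x,z)$ is a branch of $\Phi$. The \emph{resolvent degree} $\RD(\Phi)$ is the least width of such a formula with all $\psi_i$ algebraic \cite{Br,AS,FW}. One writes $\RD(n)$ when $\Phi$ is a root of the general polynomial of degree $n$. Wolfson \cite{Wo} improved the classical upper bounds on $\RD(n)$, and Reichstein and Scavia \cite{RS} have recently shown that $\RD(n)\le n-2-\lfloor\sqrt{n-2}\rfloor$ for $n\ge5$. Hilbert conjectured that $\RD(6)=2$, $\RD(7)=3$ and $\RD(8)=4$. It is not known whether $\RD(n)>1$ for any $n$.

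Hilbert's own question \cite{Hi1} did not require the $\psi_i$ to be algebraic. For continuous $\psi_i$, Arnold and Kolmogorov \cite{Ar,Ko} showed that there is no obstruction. For smooth or analytic $\psi_i$ the question is open \cite{Vi}. A priori, a proof of the algebraic conjectures would say nothing about it, since the $\psi_i$ might be modular functions, Painlev\'e transcendents, or functions satisfying no differential equation at all.

The level sets of the tuples $t_i$ define foliations. Let $\Fc_1,\ldots,\Fc_k$ be the distinct ones of positive codimension. An \emph{abelian relation} is a local identity
\[
\varphi_1+\cdots+\varphi_k=0
\]
among analytic functions, not all constant, with $\varphi_j$ constant on the leaves of $\Fc_j$. We say that the formula is \emph{in general position} if no two of the $\Fc_j$ have a common first integral (Definition~\ref{d:gp}). Functions of \emph{quadrature type} and class $c$ are defined implicitly by iterated integrals, of length at most $c$, of algebraic $1$-forms (Definition~\ref{d:quad}). Class $0$ consists of the algebraic functions.

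\begin{theorem}\label{t:main}
Let the algebraic function $\Phi$ be represented by a formula of width $d$ with $k$ foliations.
\begin{enumerate}
\item If the formula is analytic and has no abelian relation, then the $\psi_i$ can be replaced by algebraic functions. In particular, $\RD(\Phi)\le d$.
\item If the formula is smooth or analytic and is in general position, then the $\psi_i$ can be replaced by functions of quadrature type and class at most $\max\{k-2,0\}$.
\end{enumerate}
In both cases the rational functions $T_i$ and $R$ are unchanged.
\end{theorem}

Formulas of width $1$ are always in general position, so we obtain the following.

\begin{corollary}\label{c:one}
If an algebraic function is a superposition of arithmetic operations and smooth or analytic functions of one variable, then it is a superposition of arithmetic operations and one-variable functions of quadrature type.
\end{corollary}

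\begin{remark}\mbox{}
\begin{enumerate}
\item If $\RD(7)=3$, then every solution of the general septic by analytic functions of two variables carries an abelian relation. The analytic form of the Sextic Conjecture, by Corollary~\ref{c:one}, is equivalent to its restriction to functions of quadrature type.
\item Some hypothesis is needed in (1), and the class in (2) is sharp for $k=3$. See Example~\ref{ex:log}.
\item We prove no new upper or lower bound on $\RD(n)$. We also fall short of proving that the analytic and algebraic problems are equivalent. Abelian relations are the only obstacle that remains.
\end{enumerate}
\end{remark}

\begin{problem}
Can the quadratures in Corollary~\ref{c:one} always be removed if one allows the $T_i$ to change? What replaces Theorem~\ref{t:main}(2) when the foliations share first integrals?
\end{problem}

\paragraph*{Remarks on the Proof.}
The functions $x,t_i,z_i$ generate the function field of an algebraic variety, inside which the formula traces out a transcendental submanifold. To each foliation we attach the space of K\"ahler differentials, built from functions constant on its leaves, that vanish on this submanifold. If these spaces are linearly independent, each $\psi_i$ can be moved without disturbing the others, and we move it to an algebraic function. In general we must preserve the linear relations among the spaces. We show that these relations are spanned by flat forms, and that no relation involves only two foliations. A commutator argument then shows that the forms which occur are dual to a nilpotent Lie algebra. This is where the quadratures come from.

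The use of flat K\"ahler differentials goes back to Ax \cite{Ax}. See also the differential approach to Ax--Schanuel theorems in \cite{BCFN}. There the differential equations are given in advance, while here none is assumed. The commutator argument is a Lie algebra form of a standard lemma on subgroups of a product which surject onto pairs of factors \cite{Ri,BHMS}. Related arguments occur in work on the Elekes--Szab\'o problem \cite{BB}. Besides Picard--Vessiot theory, we use two outside results: Gabber's theorem on characteristic varieties \cite{Ga}, and the generalized Albanese varieties of Faltings and W\"ustholz \cite{FaWu}. Neither is needed for Corollary~\ref{c:one}.

\paragraph*{Outline of the Paper.}
Section~\ref{s:formulas} contains definitions and examples. Section~\ref{s:contact} introduces the contact forms of a formula, and Section~\ref{s:rel} describes the relations among them. Section~\ref{s:replace} constructs the new formula and proves Theorem~\ref{t:main}. Appendix~\ref{a:hist} gives some history.

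\paragraph*{Conventions.}
Varieties and K\"ahler differentials are taken over $\C$. Smooth functions are real valued and $C^\infty$. All statements about formulas are local, and the new formula may be defined on a different open set from the old one.

\section{Formulas, Foliations and Quadratures}\label{s:formulas}
A formula \eqref{e:formula} is \emph{analytic} if it is defined on a connected open set in $\C^m$ and the $\psi_i$ are holomorphic. It is \emph{smooth} if it is defined on a connected open set in $\R^m$, the $T_i$ are real and the $\psi_i$ are smooth. Denominators are assumed not to vanish.

We shrink the domain so that every $t_i$ has constant rank. If this rank is $0$, then $t_i$ and $z_i$ are constant, and we take $\psi_i$ to be constant. Otherwise the level sets of $t_i$ are the leaves of one of the $\Fc_j$, and we say that $i$ \emph{belongs to} $j$. Let $r_j$ be the codimension of $\Fc_j$. After shrinking again, we fix a subtuple $t_i^\circ$ of $t_i$ consisting of $r_j$ functions with independent differentials.

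\begin{definition}\label{d:gp}
A formula is \emph{in general position} if, for all $j\ne l$, the vector fields tangent to $\Fc_j$ or to $\Fc_l$, together with their iterated brackets, span the tangent space at every point.
\end{definition}

\begin{lemma}\label{l:gp}
After shrinking its domain, a formula is in general position in each of the following cases:
\begin{enumerate}
\item it has width $1$;
\item it is analytic and has no abelian relation.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, shrink until each $dt_i\wedge dt_{i'}$ vanishes identically or nowhere. Two distinct hyperplanes span the tangent space.

In the second case, treat the pairs $j\ne l$ one at a time. If the brackets span at some point, they span on an open set, and we shrink to it. If not, they span a proper involutive distribution of constant rank on some open set. By Frobenius' theorem there is then a nonconstant $\varphi$ which is constant on the leaves of both foliations, and $\varphi-\varphi=0$ is an abelian relation.
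\end{proof}

\begin{definition}\label{d:quad}
A finite-dimensional $\C$-vector space $N$ of $1$-forms is \emph{nilpotent of class at most $c$} if it has a filtration
\[
0=N^0\subset N^1\subset\cdots\subset N^c=N\qquad\text{with}\qquad dN^a\subset\Lambda^2_\C N^{a-1}.
\]
A holomorphic germ $\psi$ in $r$ variables is of \emph{quadrature type and class at most $c$} if there exist a smooth variety $B$, a point $b\in B$, regular functions $t=(t_1,\ldots,t_r)$ and $z$ on $B$, and such a space $N$ of regular $1$-forms on $B$, for which:
\begin{enumerate}
\item $dt_1,\ldots,dt_r$ and a basis of $N$ together form a basis of $T^*_bB$;
\item $z=\psi(t)$ on the leaf through $b$ of the Pfaffian system $N=0$.
\end{enumerate}
\end{definition}

For $c=0$, the map $t$ is \'etale at $b$ and $\psi$ is algebraic. In general, $N^*$ is a nilpotent Lie algebra, and the tautological $N^*$-valued form $\theta$ satisfies the Maurer--Cartan equation. The leaves are the level sets of a local solution of $g^{-1}dg=\theta$, and $g$ is given by iterated integrals of forms in $N$ of length at most $c$ \cite{Ch}. So $\psi$ is found by quadratures followed by the implicit function theorem. Adding dummy variables preserves the class, since we may replace $B$ by its product with an affine space.

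\begin{example}
The form $dz-dt/t$ shows that $\log$ and $\exp$ have class $1$. Abelian integrals on curves, and their inverses, likewise have class at most $1$. For class $2$, take
\[
\theta_1=du-\frac{dt}{t},\qquad \theta_2=dv-\frac{dt}{1-t},\qquad \theta_3=dz-v\theta_1-u\frac{dt}{1-t}.
\]
Then $d\theta_3=\theta_1\wedge\theta_2$, and on a suitable leaf $z=\mathrm{Li}_2(1-t)$.
\end{example}

\begin{example}\label{ex:log}
The formula $x_1x_2=\psi_3(\psi_1(x_1)+\psi_2(x_2))$ has three foliations and holds for $\psi_1=\psi_2=\log$ and $\psi_3=\exp$. Comparing its partial derivatives shows that, in any solution, $x_1\psi_1'(x_1)=x_2\psi_2'(x_2)$ is a nonzero constant. So there is no algebraic solution.
\end{example}

\section{The Contact Forms of a Formula}\label{s:contact}
From now on we fix a formula in general position and a point $x^0$ of its domain.

\subsection*{A differential field}
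In the analytic case, let $K_0$ be the field of meromorphic germs at $x^0$. In the smooth case, let $K_0$ be the fraction field of $\C[[x-x^0]]$, and replace all functions and vector fields by their Taylor series. Polynomial identities are preserved. In both cases $K_0$ has commuting derivations $\partial_1,\ldots,\partial_m$ with field of constants $\C$.

Every integrable linear system over such a field has a Picard--Vessiot extension, unique up to isomorphism, whose constants are again $\C$ \cite[Appendix D]{PS}. Iterating transfinitely, we obtain $K\supset K_0$ with constants $\C$ such that
\begin{equation}\label{e:PV}
\text{every $K[\partial]$-module of finite $K$-dimension has a basis of flat vectors.}
\end{equation}
Here $K[\partial]$ is the ring of differential operators, and \emph{flat} means killed by all $\partial_a$. As usual, flat vectors which are independent over $\C$ are independent over $K$.

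Let $\Tc=\bigoplus_aK\partial_a$, a Lie algebra of derivations of $K$. For any $i$ belonging to $j$, put
\[
\Dc_j=\{\delta\in\Tc:\delta t_i^\circ=0\},\qquad M_j=\{f\in K:\Dc_jf=0\}.
\]
The space $\Dc_j$ is spanned by the vector fields tangent to $\Fc_j$, so it does not depend on $i$. The field $M_j$ contains $z_i$ and the entries of $t_i$. By general position,
\begin{equation}\label{e:gen}
\text{for $j\ne l$, the iterated brackets of $\Dc_j\cup\Dc_l$ span $\Tc$ over $K$.}
\end{equation}
Complete $t_i^\circ$ to a coordinate system using some of the $x_a$. The dual derivations commute. Let $D_1,\ldots,D_{r_j}$ be those dual to $t_i^\circ$. The others span $\Dc_j$, so the $D_b$ preserve $M_j$.

\subsection*{Contact forms}
Let $\Omega=\Omega_{K/\C}$. In this section and the next, $d$ is the K\"ahler differential. Thus $df$ and $dg$ are independent whenever $f$ and $g$ are algebraically independent, even if one is an analytic function of the other. For a subfield $M\supset\C$, the map $K\otimes_M\Omega_M\to\Omega$ is injective, and we write $K\Omega_M$ for its image. Define
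\[
I=\{\theta\in\Omega:\theta(\delta)=0\text{ for all }\delta\in\Tc\},\qquad I_j=I\cap K\Omega_{M_j}.
\]
We call the elements of $I$ \emph{contact forms}. The basic example is $dz-\psi'(t)\,dt$, for $z=\psi(t)$.

For $\delta\in\Tc$ and $\theta\in I$, the Lie derivative is $L_\delta\theta=\iota_\delta d\theta$. This is $K$-linear in $\delta$, and it lies in $I$ because $\Tc$ is closed under brackets. Hence $I$ is a $K[\partial]$-module. Let $V_j$ be the $\C$-vector space of flat elements of $I_j$.

\begin{lemma}\label{l:basic}
The space $I_j$ is a $K[\partial]$-submodule of $I$, spanned over $K$ by elements killed by $\Dc_j$. Moreover,
\[
V_j\subset\Omega_{M_j}\qquad\text{and}\qquad dV_j\subset\Lambda^2_\C V_j.
\]
\end{lemma}
\begin{proof}
Inside $K\Omega_{M_j}$, the space $I_j$ is cut out by the conditions $\theta(D_b)=0$, which are defined over $M_j$. It is therefore spanned by $I\cap\Omega_{M_j}$. The latter space is killed by $\Dc_j$ and preserved by the $D_b$. This proves the first statement.

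Expand $\theta\in V_j$ in an $M_j$-basis of $\Omega_{M_j}$. Its coefficients are killed by $\Dc_j$, so they lie in $M_j$.

Since $\iota_\delta d\theta=0$ for all $\delta\in\Tc$, we have $d\theta\in\Lambda^2I_j$. Write $d\theta=\sum_a\alpha_a\wedge\beta_a$, where the $\alpha_a,\beta_a$ form a basis of a subspace $P\subset I_j$. Projecting the equation $L_\delta d\theta=0$ to $(I_j/P)\otimes P$ shows that $L_\delta\alpha_a$ and $L_\delta\beta_a$ lie in $P$. So $P$ is a submodule, and it has a flat basis by \eqref{e:PV}. In this basis the flat form $d\theta$ has constant coefficients.
\end{proof}

\section{Relations Among Contact Forms}\label{s:rel}
The contact forms which $\Fc_j$ shares with the other foliations are recorded by
\[
S_j=I_j\cap\sum_{l\ne j}I_l,\qquad W_j=V_j\cap\sum_{l\ne j}V_l.
\]
Our main structural result is the following.

\begin{theorem}\label{t:nil}
Every finite-dimensional $K$-subspace of $S_j$ is contained in the $K$-span of a subspace $N\subset W_j$ which is nilpotent of class at most $\max\{k-2,0\}$.
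\end{theorem}

We first show that the relations are spanned by flat ones, and then that no flat relation has only two terms.

A finitely generated $K[\partial]$-module $P$ has a characteristic variety $\Ch(P)\subset\operatorname{Spec}\operatorname{Sym}_K\Tc$, namely the support of the graded module of any good filtration. In a short exact sequence, the characteristic variety of the middle term is the union of the other two. If $\Ch(P)\subset\{0\}$, then $\dim_KP<\infty$.

\begin{theorem}[Gabber \cite{Ga}]
Let $A$ be a positively filtered ring whose associated graded ring is a commutative Noetherian $\mathbb{Q}$-algebra. Let $P$ be a finitely generated $A$-module with a good filtration. Then the radical of the annihilator of $\operatorname{gr}P$ is closed under the Poisson bracket.
\end{theorem}

The same then holds for each minimal prime $\p$ over this radical. Indeed, choose $h\notin\p$ lying in all the other minimal primes, and note that $\{hf,hg\}\equiv h^2\{f,g\}\bmod\p$ for $f,g\in\p$.

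\begin{lemma}\label{l:flat}
We have $S_j=KW_j$.
\end{lemma}
\begin{proof}
Let $C_l$ be the zero locus of $\Dc_l\subset\operatorname{Sym}_K\Tc$. By Lemma~\ref{l:basic}, a finitely generated submodule of $I_l$ is a subquotient of a finite sum of copies of $K[\partial]/K[\partial]\Dc_l$. Its characteristic variety therefore lies in $C_l$. Hence, for $\theta\in S_j$,
\[
\Ch(K[\partial]\theta)\subset\bigcup_{l\ne j}C_j\cap C_l.
\]
The prime ideal of each component thus contains $\Dc_j\cup\Dc_l$ for some $l\ne j$. The Poisson bracket restricts to the Lie bracket on $\Tc$, so by Gabber's theorem and \eqref{e:gen} this ideal contains $\Tc$. (In width $1$ we already have $\Dc_j+\Dc_l=\Tc$.) So $K[\partial]\theta$ is finite-dimensional.

Now extend $\theta$ to a relation $\theta_1+\cdots+\theta_k=0$ with $\theta_l\in I_l$ and $\theta_j=\theta$. Each $\theta_l$ lies in $S_l$. The tuple $(\theta_l)$ therefore generates a finite-dimensional submodule of $\bigoplus_lI_l$, all of whose elements are relations. By \eqref{e:PV}, the tuple is a $K$-linear combination of flat relations. Thus $\theta\in KW_j$. The reverse inclusion is clear.
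\end{proof}

\begin{lemma}\label{l:pair}
For $j\ne l$, we have $V_j\cap V_l=0$.
\end{lemma}
\begin{proof}
Let $\theta\in V_j\cap V_l$. By Lemma~\ref{l:basic}, there are algebraically closed subfields $A\subset\overline{M_j}$ and $B\subset\overline{M_l}$ of $\overline K$, of finite transcendence degree over $\C$, with $\theta\in\Omega_A\cap\Omega_B$. Derivations extend uniquely to $\overline K$, whose constants are still $\C$. By \eqref{e:gen}, it follows that $A\cap B=\C$.

Work in an algebraically closed field $\mathbb{U}$ of infinite transcendence degree over $\overline K$, and let $\Gamma\subset\Aut(\mathbb{U}/\C)$ be the stabilizer of $\theta$. Let $a$ be a transcendence basis of $A$. Among the $\Gamma$-conjugates of $A$ and of $B$, choose a field $E$ which maximizes $\trdeg(a/E)$. Then $E$ belongs to a pair $\{E,E'\}$ conjugate to $\{A,B\}$ under $\Gamma$. So $E\cap E'=\C$ and $\theta\in\Omega_E$.

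Since $\Aut(\mathbb{U}/E)\subset\Gamma$, we may move $E'$ so that it is algebraically independent from $a$ over $E$. Then
\[
\trdeg(a/E)=\trdeg(a/EE')\le\trdeg(a/E')\le\trdeg(a/E).
\]
The locus of $a$ over $\overline{EE'}$ therefore equals its locus over $E$, and also its locus over $E'$. Its smallest field of definition lies in $E\cap E'=\C$. So $A$ and $E$ are algebraically independent over $\C$, and $\theta\in\Omega_A\cap\Omega_E=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nil}]
If $k\le2$, then $S_j=0$ by the two lemmas. Assume $k\ge3$. Put $V=\sum_lV_l$, so that $dV\subset\Lambda^2_\C V$. Since $d^2=0$, the rule
\[
\theta([X,Y])=-d\theta(X,Y)
\]
makes $\g=\Hom_\C(V,\C)$ a Lie algebra. The annihilator $\n_l$ of $V_l$ is an ideal, because $dV_l\subset\Lambda^2V_l$. By Lemma~\ref{l:pair},
\[
\g=\n_j+\n_l\qquad\text{for all }l\ne j.
\]
Write $\g=\g_1\supset\g_2\supset\cdots$ for the lower central series. Consider an iterated bracket of $k-1$ elements of $\g$. Match its entries with the $k-1$ indices $l\ne j$, and modulo $\n_j$ replace the entry matched with $l$ by an element of $\n_l$. This shows that
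\[
\g_{k-1}\subset\n_j+\bigcap_{l\ne j}\n_l.
\]
The right side annihilates $W_j$. So the spaces
\[
W_j^a=\{\theta\in W_j:\theta(\g_{a+1})=0\}
\]
satisfy $W_j^0=0$ and $W_j^{k-2}=W_j$. Next,
\[
dW_j\subset\Lambda^2V_j\cap\Lambda^2\Big(\sum_{l\ne j}V_l\Big)=\Lambda^2W_j.
\]
For $\theta\in W_j^a$ and $X\in\g_a$ we have $d\theta(X,-)=0$. Hence
\begin{equation}\label{e:filt}
dW_j^a\subset\Lambda^2W_j^{a-1}.
\end{equation}

By Lemma~\ref{l:flat}, the given subspace lies in the $K$-span of finitely many elements of $W_j$. Adjoin the finitely many elements of $W_j^{k-3}$ needed to write their differentials, and continue down the filtration. This produces a finite-dimensional $N\subset W_j$ with $dN\subset\Lambda^2N$. The filtration $N^a=N\cap W_j^a$ is as required.
\end{proof}

We next show that shared forms occur only in the presence of abelian relations.

\begin{theorem}[Faltings--W\"ustholz \cite{FaWu}]\label{t:alb}
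Every closed rational $1$-form on an irreducible complex variety is the pullback, under a rational map, of an invariant form on a connected commutative algebraic group.
\end{theorem}

\begin{proposition}\label{p:abel}
If the formula is analytic and some $W_j$ is nonzero, then the formula has an abelian relation.
\end{proposition}
\begin{proof}
There is a nonzero relation $\sum_j\theta_j=0$ with $\theta_j\in W_j$. For $X\in\g$, the forms $\iota_Xd\theta_j$ give another relation, which lies lower in the filtration by \eqref{e:filt}. If some $d\theta_j\ne0$, we can choose $X$ so that the new relation is nonzero. After finitely many steps we may therefore assume that all $\theta_j$ are closed.

By Theorem~\ref{t:alb}, $\theta_j=\alpha_j^*\omega_j$, where $\omega_j$ is an invariant form on a connected commutative algebraic group $G_j$ and $\alpha_j\in G_j(M_j)$. Let $Z\subset G=\prod_jG_j$ be the locus of $(\alpha_j)$ over $\C$. The invariant form $\omega=\sum_j\omega_j$ vanishes on $Z$. The subgroup $H$ generated by $Z-Z$ is closed and connected, and it is the image of some $Z^{2p}$ under the alternating sum. So $\omega$ vanishes on $H$ and descends to $Q=G/H$.

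Let $\beta_j\in Q(M_j)$ be the image of $\alpha_j$. Then $\sum_j\beta_j\in Q(\C)$. Moreover $\beta_j^*\omega=\theta_j$, so some $\beta_j$ is not in $Q(\C)$.

The coordinates of the $\beta_j$ lie in a finite tower of Picard--Vessiot extensions of a differential subfield of $K_0$ which is finitely generated over $\C$ and contains $x$ and $z$. Integrable linear systems have holomorphic fundamental matrices near regular points. By uniqueness of Picard--Vessiot extensions, the tower embeds in the meromorphic functions on a small ball. On a smaller ball, the $\beta_j$ become holomorphic maps to $Q$, constant on the leaves of $\Fc_j$, not all constant, and with constant sum. Composing them with a local logarithm of $Q$ and a suitable linear form, and adjusting by a constant, gives an abelian relation.
\end{proof}

\section{Replacing the Functions}\label{s:replace}
We now prove a more general form of Theorem~\ref{t:main}.

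\begin{theorem}\label{t:replace}
Given a smooth or analytic formula in general position, there is an analytic formula with the same $T_i$ such that:
\begin{enumerate}
\item its functions $\tilde\psi_i$ are of quadrature type and class at most $\max\{k-2,0\}$;
\item every polynomial identity in $x,z_1,\ldots,z_s$ which holds for the given formula holds for the new one.
\end{enumerate}
If all $W_j$ vanish, the $\tilde\psi_i$ can be taken algebraic. One may also require that a prescribed polynomial in $x,z$, nonzero in $K$, remain nonzero.
\end{theorem}

\begin{proof}
{\bf Step 1: a dimension count.} Let $u_j$ be the list of all $z_i$, and all entries of $t_i$, with $i$ belonging to $j$. Let $U_j\subset\Omega$ be the $K$-span of $du_j$, and let $U$ be the span of $dx$ and all the $U_j$. By Theorem~\ref{t:nil}, choose $N_j\subset W_j$, nilpotent of the stated class, with
\[
S_j\cap U_j\subset KN_j.
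\]
Put $N=\sum_jN_j$ and
\[
e_j=\dim_K\frac{U_j\cap I}{U_j\cap KN_j}.
\]
The image of $U_j$ in $\Omega/I$ has dimension $r_j$. So its image in $\Omega/KN_j$ has dimension $r_j+e_j$.

We claim that the sum map
\[
\bigoplus_j\frac{U_j\cap I}{U_j\cap KN_j}\longrightarrow I/KN
\]
is injective. Suppose that $\sum_j\alpha_j=\sum_j\nu_j$, with $\alpha_j\in U_j\cap I$ and $\nu_j\in KN_j$. Then $\alpha_j-\nu_j\in S_j$. Since $\nu_j\in S_j$, we get $\alpha_j\in S_j\cap U_j\subset KN_j$, proving the claim. The $dx_a$ are independent modulo $I$, and therefore
\begin{equation}\label{e:rank}
\dim_K\frac{U+KN}{KN}\ge m+\sum_je_j.
\end{equation}

For $i$ belonging to $j$, the entries of $dt_i^\circ$ are independent modulo $I$, hence modulo $KN_j$. Let $h_j$ be a tuple of $e_j$ general $\C$-linear combinations of the entries of $u_j$. Then, for every such $i$,
\begin{equation}\label{e:basis}
(dh_j,dt_i^\circ)\text{ is a basis of }(U_j+KN_j)/KN_j.
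\end{equation}

\medskip\noindent
{\bf Step 2: the new functions.} By Lemma~\ref{l:basic}, there are finitely generated fields $F_j\subset M_j$ containing $u_j$, with $N_j\subset\Omega_{F_j}$. Let $F\subset K$ be generated by $x$ and the $F_j$. Choose smooth models $B_j$ and $Y$ of $F_j$ and $F$, with morphisms $\pi_j\colon Y\to B_j$, on which all our functions and forms are regular.

Let $y\in Y$ be a general point, and put $y_j=\pi_j(y)$. Then each of the finitely many systems of forms considered above has its generic rank near $y$ or $y_j$, and this is its rank over $K$. We may also assume that the denominators of the $T_i$ and the prescribed polynomial are nonzero at $y$.

The Pfaffian systems $N_j=0$ on $B_j$ and $N=0$ on $Y$ are integrable. Let $\Lambda_j$ and $\Lambda$ be the germs of their leaves through $y_j$ and $y$. Then $\pi_j(\Lambda)\subset\Lambda_j$. By \eqref{e:basis}, for $i$ belonging to $j$ there is a holomorphic germ $\Psi_i$ with
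\begin{equation}\label{e:Psi}
z_i=\Psi_i(h_j,t_i^\circ)\qquad\text{on }\Lambda_j.
\end{equation}
Define
\[
\tilde\psi_i(t_i)=\Psi_i(h_j(y_j),t_i^\circ).
\]

A $\C$-basis of $N_j$ consists of flat forms, so it is independent over $K$. Together with $dh_j$ and $dt_i^\circ$ it is thus independent at $y_j$. Complete these covectors to a basis of $T^*_{y_j}B_j$ by the differentials of a tuple $g$ of regular functions. The subvariety
\[
\{h_j=h_j(y_j),\ g=g(y_j)\}\subset B_j
\]
is smooth near $y_j$. With the restrictions of $N_j$, $t_i^\circ$ and $z_i$, it satisfies Definition~\ref{d:quad} for $\tilde\psi_i$. This proves (1). If $W_j=0$, then $N_j=0$ and $\tilde\psi_i$ is algebraic.

\medskip\noindent
{\bf Step 3: the new formula.} Write $h=(h_1,\ldots,h_k)$. The equations $t_i=T_i(x,z_1,\ldots,z_{i-1})$ hold on $Y$, and the equations \eqref{e:Psi} hold on $\Lambda$. By induction on $i$, the restriction to $\Lambda$ of every $t_i$ and $z_i$ is a holomorphic function of $(x,h)$. By \eqref{e:rank}, the map
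\[
(x,h)\colon\Lambda\to\C^{m+\sum_je_j}
\]
therefore has rank at least $m+\sum_je_j$ at $y$, so it is a submersion there. Consequently $x$ maps $\Lambda\cap\{h=h(y)\}$ onto a neighborhood of $x(y)$ in $\C^m$.

On this submanifold we have $z_i=\tilde\psi_i(t_i)$ for all $i$. So, for every $x$ near $x(y)$, the values produced by the new formula are the values of the functions $z_i$ at a point of $Y$ lying over $x$. Every polynomial identity satisfied by the given formula holds in $F$, hence on $Y$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:one}]
Let $P(x,w)$ be the irreducible polynomial defining $\Phi$. After clearing the denominator of $R$, the equation $P(x,R(x,z))=0$ is a polynomial identity. Applying Theorem~\ref{t:replace}, with this denominator as the prescribed polynomial, gives part (2). With Lemma~\ref{l:gp}(1), it also gives Corollary~\ref{c:one}.

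For part (1), the formula is in general position by Lemma~\ref{l:gp}(2), and all $W_j$ vanish by Proposition~\ref{p:abel}. Theorem~\ref{t:replace} then provides algebraic functions $\tilde\psi_i$ of at most $d$ variables which represent $\Phi$. Hence $\RD(\Phi)\le d$.
\end{proof}

\appendix
\section{Historical Background}\label{a:hist}
Abel \cite{Ab} observed that unknown functions of one variable can be eliminated from a functional equation by differentiating along the level sets of their arguments. Lemma~\ref{l:flat} is a descendant of this method. The relations named after him became a central object of web geometry, where iterated integrals are a familiar source of examples \cite{PP}.

Hilbert \cite{Hi1,Hi2} knew that some analytic functions of three variables are not superpositions of analytic functions of two. Ostrowski \cite{Os} gave explicit functions of two variables which cannot be built from analytic functions of one variable and algebraic operations. Vitushkin proved non-representability theorems for functions of finite smoothness (see \cite{Vi}). These arguments apply to generic functions, or to functions which satisfy no algebraic differential equation. They do not apply to the algebraic functions that Hilbert asked about.

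The algebraic problem was formalized by Brauer \cite{Br} and by Arnold and Shimura \cite{AS}. For its history see \cite[Appendix B]{Wo}, and for its present state see \cite{RS}. In the terms of this paper, those works study formulas of class $0$.

\end{document}
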